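\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\ou}{\overline{u}}
\newcommand{\ov}{\overline{v}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oM}{\overline{M}}
\newcommand{\heading}[1]{\paragraph{\textmd{\textit{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Convergence and non-convergence for the Catt\'e--Lions--Morel--Coll
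regularization of the Perona--Malik equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the regularization of the Perona--Malik equation due to Catt\'e, Lions, Morel and Coll, the diffusivity is computed from the image smoothed by a Gaussian of width $\sigma$. We study whether the solutions with a fixed initial datum have a limit as $\sigma\to0^+$.

For planar images with at least two color channels the answer is negative. There are bounded data whose solutions have a continuum of limit points and are not even relatively compact in $L^1$. For gray images with a linear background we prove that the flux can fail to converge.

In one dimension the solutions are always relatively compact. For piecewise smooth subcritical signals that are flat near their jumps, they converge for a short time to the Perona--Malik evolution with no flux across the jumps.

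\medskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):}
35B25, 35K59, 35R09, 94A08.
\end{abstract}

\section{Introduction}

We are concerned with the nonlinear diffusion filter
\begin{equation}
u_t=\dv\left(\frac{\nabla u}{1+|\nabla G_\sigma*u|^2}\right),
\qquad u(\cdot,0)=u_0,
\label{eq:CLMC}
\end{equation}
introduced by F.~Catt\'e, P.-L.~Lions, J.-M.~Morel and T.~Coll~\cite{CLMC}. Here $G_\sigma$ is the Gaussian with standard deviation $\sigma>0$, the space variable ranges over the torus $\T^N=(\R/2\pi\mathbb{Z})^N$, and $u$ takes values in $\R^n$. Three features of the model matter in what follows.
\begin{itemize}
\item For $\sigma=0$ one recovers the equation of P.~Perona and J.~Malik~\cite{PM},
\begin{equation}
u_t=\dv\left(\frac{\nabla u}{1+|\nabla u|^2}\right).
\label{eq:PM}
\end{equation}
It is forward parabolic in the \emph{subcritical} range $|\nabla u|<1$, and it diffuses backward across steeper edges.

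\item For $\sigma>0$ the convolution removes the ill-posedness. Every $u_0\in L^2$ generates a unique global solution $u_\sigma$.

\item The case $n=1$ describes gray images. For color images ($n\geq2$) one lets all channels share one diffusivity, so that their edges stay aligned (see~\cite{GKKJ,WB}). Accordingly, $|\cdot|^2$ is the sum of the squares of all entries.
\end{itemize}

\heading{The limit problem}

One would like to define the solution of (\ref{eq:PM}) as the limit of $u_\sigma$ for $\sigma\to0^+$. Whether this limit exists is a long-standing question; we refer to \cite{Kich,Weickert,AK,Guidotti} for the background. The gradient estimates of~\cite{CLMC} degenerate with $\sigma$. Moreover, no gradient-flow structure and no maximum principle for $|\nabla u|$ are available for (\ref{eq:CLMC}).

More is known for other approximations, always in one dimension. For the semi-discrete scheme, compactness was proved in~\cite{GG}, and limits were identified for classes of data with jumps in~\cite{BNPT}. For the fourth order regularization, the existence of the limit was conjectured by De~Giorgi~\cite{DG}. Caselli, Freguglia and Picenni~\cite{CFP} recently obtained convergence along subsequences for that model. They also showed that two sequences of data with the same smooth limit can produce different limit evolutions, while the case of a fixed datum was left open. The convolution is not among the regularizations for which compactness is reported in \cite[Section~1.2]{CFP}. We know of no earlier convergence theorem for (\ref{eq:CLMC}) in the presence of edges, and of no counterexample.

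\heading{Main contribution}

In all our statements the initial datum does not depend on $\sigma$.
\begin{itemize}
\item For $N\geq2$ and $n\geq2$ the limit does not exist in general. We consider a color wheel crossed by black horizontal lines,
\[
u_0(x_1,x_2)=H\,\one_E(x_2)\,(\cos x_1,\sin x_1).
\]
For a generic measurable set $E$, one can prescribe at will the horizontal lines that evolve according to (\ref{eq:PM}) and those that do not move, and obtain this evolution along some sequence $\sigma_m\to0^+$. Compactness fails as well (Theorem~\ref{thm:color}).

\item For $N=2$ and $n=1$, the same construction gives data for which the flux in (\ref{eq:CLMC}) has no limit in the sense of distributions (Theorem~\ref{thm:gray}).

\item For $N=1$ compactness holds for every datum (Theorem~\ref{thm:compact}). For a class of signals with edges the whole family converges for a short time, and we identify the limit (Theorem~\ref{thm:signal}).
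\end{itemize}

Thus the question has a negative answer for color images. For gray images our answer is partial: we do not decide whether the solutions themselves always converge.

\heading{Heuristic explanation}

At distance $\sigma y$ from a jump of height $H$, the smoothed gradient has size $(H/\sigma)e^{-y^2/2}$. For bounded $y$ the diffusivity is of order $\sigma^2/H^2$, so the profile of the edge changes on a time scale independent of $\sigma$. The diffusivity stays small up to $|y|\sim|\log\sigma|^{1/2}$. Hence an edge stops diffusion in a region \emph{much wider} than $\sigma$.

Now draw horizontal lines of thickness $10\sigma$ at distance $\Lambda\sigma$ from each other. They cover a fraction of order $1/\Lambda$ of the image. Yet, if $\Lambda$ is fixed and $\sigma$ is small, they freeze all of it. A much narrower Gaussian sees the same lines only as insulating walls, and diffusion along the stripes resumes. A datum with such patterns at infinitely many scales alternates between the two behaviors.

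The main difficulty is to prove that diffusion does resume. Matter piles up against each wall, and this could conceivably create new edges, which would widen the frozen region and create further edges in turn.

\heading{Structure of the paper}

In Section~\ref{sec:known} we recall two known results and reduce symmetric solutions to one equation in one space variable. The theorems are stated in Section~\ref{sec:main}, and four lemmata are proved in Section~\ref{sec:lemmata}. Section~\ref{sec:stripes} deals with striped images and Section~\ref{sec:signals} with signals.

\section{Notation and known results -- Fixed smoothing scale}\label{sec:known}

We set $G(y):=(2\pi)^{-1/2}e^{-y^2/2}$ and $G_\sigma(x):=\sigma^{-N}\prod_jG(x_j/\sigma)$. Functions on the torus are identified with periodic functions. The symbol $[\varphi]_\beta$ always denotes the H\"older seminorm of exponent $\beta$ \emph{with respect to time}.

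\heading{Well-posedness}

\begin{thmbibl}[Regularized equation]\label{thm:wp}
Let $\sigma>0$, let $\Pi$ be a constant $n\times N$ matrix, and let $u_0-\Pi x\in L^2(\T^N;\R^n)$. Then (\ref{eq:CLMC}) has a unique weak solution such that
\[
u-\Pi x\in C^0([0,T];L^2(\T^N))\cap L^2((0,T);H^1(\T^N))\qquad\forall T>0.
\]
For fixed $\sigma$ and $\Pi$, the map from $u_0-\Pi x$ to $u-\Pi x$ is continuous from $L^2$ to $C^0([0,T];L^2)$.
\end{thmbibl}

This is proved in~\cite{CLMC} for gray images on a square, and the same argument applies here. Indeed, on bounded sets of $L^2$ the diffusivity is bounded away from zero and depends on $u-\Pi x$ as a Lipschitz map from $L^2$ to $L^\infty$. The energy estimate for the linear problem, the Aubin--Lions lemma and Schauder's theorem give existence. Two solutions satisfy $\frac{d}{dt}\|u-u'\|_2^2\leq C_\sigma\|\nabla u\|_2^2\,\|u-u'\|_2^2$, which gives the remaining assertions.

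\begin{thmbibl}[Subcritical solutions, see~\cite{KK}]\label{thm:KK}
Let $u_0$ be a smooth real function on a compact interval, constant near each endpoint, with $\max|u_0'|<1$. Then (\ref{eq:PM}) with homogeneous Neumann conditions has a unique global smooth solution $\ou$ with datum $u_0$, and $|\ou_x|\leq\max|u_0'|$.
\end{thmbibl}

\heading{Symmetric solutions}

We identify $\R^2$ with $\mathbb{C}$ in the target. Given a bounded $r_0:\T\to\R$, we consider two kinds of planar data.
\begin{itemize}
\item \emph{Color case:} $u_0=r_0(x_2)e^{ix_1}$. The equation and the datum are invariant under $u\mapsto e^{-i\vartheta}u(x_1+\vartheta,x_2)$ and $u\mapsto\overline{u(-x_1,x_2)}$. By uniqueness, $u_\sigma=r(x_2,t)e^{ix_1}$ with $r$ real. We set $\kappa:=1$, $p:=0$, $\lambda:=e^{-\sigma^2/2}$.

\item \emph{Gray case:} $u_0=px_1+r_0(x_2)$ with $p\in[0,1]$. In the same way, $u_\sigma=px_1+r(x_2,t)$. We set $\kappa:=0$, $\lambda:=1$.
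\end{itemize}
In both cases $r$ solves
\begin{equation}
r_t=(a\,r_x)_x-\kappa\,a\,r,
\qquad
a=\frac{1}{1+\lambda^2(G_\sigma*r_x)^2+(\kappa\lambda\,G_\sigma*r+p)^2}.
\label{eq:r}
\end{equation}
The gray case with $p=0$ is (\ref{eq:CLMC}) for $N=n=1$. By the maximum principle $|r|\leq\|r_0\|_\infty$, and $r\geq0$ if $r_0\geq0$. We always take $\sigma<1/2$ in (\ref{eq:r}), so that $1/2\leq\lambda\leq1$.

\heading{Rescaling}

We stretch the space variable, but neither time nor amplitude. Let
\begin{equation}
v(y,t):=r(\sigma y,t),\qquad V:=G*v,\qquad W:=G'*v,
\label{defn:v}
\end{equation}
and let $v_0:=v(\cdot,0)$. Then (\ref{eq:r}) becomes
\begin{equation}
v_t=\left(\frac{v_y}{B}\right)_y-\kappa\,a\,v,
\qquad
B:=\frac{\sigma^2}{a}=\sigma^2+|S|^2,
\qquad
S:=\bigl(\lambda W,\ \sigma(\kappa\lambda V+p)\bigr).
\label{eq:v}
\end{equation}

For fixed $\sigma$ this is a uniformly parabolic equation, whose coefficients have bounded $y$-derivatives of every order. Testing it with derivatives of $G$ shows that $V$ and its $y$-derivatives are of class $C^1$ in time. Hence, on any open set where $v_0$ is smooth, $v$ and its $y$-derivatives are of class $C^2$ in time up to $t=0$. This justifies all the computations below.

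\section{Statement of main results}\label{sec:main}

Let $\MM$ be the complete metric space of measurable subsets of $\T$, modulo null sets, with distance $|E\triangle E'|$. A subset of $\MM$ is \emph{residual} if it contains a countable intersection of dense open sets. Such a subset is dense by Baire's theorem.

Our principal result concerns color images.

\begin{thm}[Color images: no limit and no compactness]\label{thm:color}
Let $H\in(0,1]$, and let $\rho$ be the solution of $\rho'=-\rho/(1+\rho^2)$ with $\rho(0)=H$. Then there exist $T>0$ and a residual set $\mathcal{R}\subseteq\MM$ such that, for every $E\in\mathcal{R}$, the solutions $u_\sigma$ of (\ref{eq:CLMC}) with datum
\[
u_0(x_1,x_2)=H\,\one_E(x_2)\,(\cos x_1,\sin x_1)
\]
have the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Arbitrary frozen set).} For every measurable $Z\subseteq\T$ there is a sequence $\sigma_m\to0^+$ along which $u_\sigma$ converges in $C^0([0,T];L^2(\T^2))$ to
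\[
u^Z(x,t):=\begin{cases}
u_0(x)&\text{if }x_2\in Z,\\[0.5ex]
H^{-1}\rho(t)\,u_0(x)&\text{if }x_2\notin Z.
\end{cases}
\]

\item \emph{(No limit).} For each $t\in(0,T]$, the family $u_\sigma(\cdot,t)$ has no limit in the sense of distributions as $\sigma\to0^+$.

\item \emph{(No compactness).} There is a sequence $\sigma_m\to0^+$ such that no subsequence of $u_{\sigma_m}$ converges in $L^1(\T^2\times(0,T))$.
\end{enumerate}
\end{thm}

\begin{rmk}[The limit points]
The function $\rho(t)(\cos x_1,\sin x_1)$ is a smooth solution of (\ref{eq:PM}), and it is subcritical when $H<1$. Hence $Z=\emptyset$ gives the Perona--Malik evolution of every horizontal line, whereas $Z=\T$ gives no filtering at all. Adding idle variables and null channels extends the theorem to all $N\geq2$ and $n\geq2$.
\end{rmk}

For gray images the same mechanism shows up in the nonlinear term.

\begin{thm}[Gray images: the flux has no limit]\label{thm:gray}
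Let $H,p\in(0,1]$. Then there exist $T>0$ and a residual set $\mathcal{R}\subseteq\MM$ with the following property. Let $E\in\mathcal{R}$ and $u_0(x)=px_1+H\one_E(x_2)$. For every measurable $Z\subseteq\T$ there is a sequence $\sigma_m\to0^+$ along which
\[
\frac{\partial_{x_1}u_\sigma}{1+|\nabla G_\sigma*u_\sigma|^2}
\to\frac{p}{1+p^2}\,\one_{\T\setminus Z}(x_2)
\qquad\text{in }C^0([0,T];L^2(\T^2)).
\]
\end{thm}

\begin{rmk}[What remains open]
These limit fluxes are divergence free, and along our sequences $u_\sigma$ tends to $u_0$. So Theorem~\ref{thm:gray} does not give a gray image whose solutions fail to converge. For that one would need a datum that is not linear in $x_1$, and the reduction to (\ref{eq:r}) would be lost. We also do not know whether a counterexample can be continuous.
\end{rmk}

We turn to one dimension, where statement~(3) of Theorem~\ref{thm:color} has no counterpart.

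\begin{thm}[Signals: compactness]\label{thm:compact}
Let $N=1$, $n\geq1$ and $u_0\in L^2(\T;\R^n)$. Then $\{u_\sigma\}_{\sigma>0}$ is relatively compact in $C^0([0,T];L^2(\T))$ for every $T>0$.
\end{thm}

\begin{thm}[Signals: convergence in the presence of edges]\label{thm:signal}
Let $u_0:\T\to\R$ have a finite nonempty set of jump points. Assume that $u_0$ is smooth with $|u_0'|<1$ outside this set, and constant in a left and in a right neighborhood of each jump point. On each arc between consecutive jump points, let $\ou$ be the solution given by Theorem~\ref{thm:KK}.

Then there exist $T>0$ and $C$ such that, for all small $\sigma$ and all $t\in[0,T]$,
\[
\|u_\sigma(\cdot,t)-\ou(\cdot,t)\|_{L^2(\T)}\leq C\sigma^{1/2}.
\]
Moreover, at all points with distance at least $\sigma$ from the jump points,
\[
\left|\frac{\partial_xu_\sigma}{1+(\partial_xG_\sigma*u_\sigma)^2}-\frac{\ou_x}{1+\ou_x^2}\right|\leq C\sigma^{1/2}.
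\]
\end{thm}

The limit $\ou$, with fixed jumps and no flux across them, is a generalized solution of the kind proposed by Kichenassamy~\cite{Kich}.

Let us describe the proofs. We treat separately the vertical regions, namely the points within distance $\sigma$ of a jump, and the horizontal regions between them. In the former, (\ref{eq:v}) is parabolic uniformly in $\sigma$. In the latter we must show that the smoothed slope returns to the subcritical range away from the jumps. For minimizers of a second order regularization of the Perona--Malik functional, a separate analysis of these two regions, including the exclusion of unstable slopes from the horizontal ones, was carried out by Gobbino and Picenni~\cite{GP}. Their argument rests on minimality. Ours rests on regularity in time.

For striped images we prove that $v$ is H\"older continuous in time with an exponent \emph{larger than} $1/2$, uniformly in $\sigma$. This forces $W$ to decay away from the jumps, and the decay in turn gives back the H\"older bound. To obtain the bound we freeze the coefficient in time, a classical device for non-autonomous equations (see~\cite{OS} for the role of the exponent $1/2$). We control the error by Young's inequality for Stieltjes integrals~\cite{Young}. The error is expressed through $B$ instead of $1/B$, so that no lower bound on $|W|$ is needed in the horizontal regions, where $W$ may change sign.

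\section{Technical preliminaries}\label{sec:lemmata}

\subsection{Estimates in the vertical regions}

Let $\JJ\subseteq\R$ be the set of jump points of $v_0$. We always assume that
\begin{equation}
\begin{gathered}
\JJ\neq\emptyset,\qquad\text{distinct points of $\JJ$ have distance at least }10,\\
v_0\text{ is constant on each component of }\{0<d<1\},
\end{gathered}
\label{hp:J}
\end{equation}
where
\[
d(y):=\operatorname{dist}(y,\JJ),\qquad D(y):=1+d(y).
\]
We fix a smooth $\chi_0:\R\to[0,1]$ that vanishes on $(-\infty,1/4]$ and equals $1$ on $[3/4,+\infty)$. We set
\[
\chi(y):=\chi_0(d(y)),\qquad\Omega:=\{1/4\leq d\leq3/4\}.
\]

\begin{lemma}[Vertical regions]\label{lemma:vert}
Assume (\ref{hp:J}), let $|v_0|\leq K_0$, and let $\tau\in(0,1]$ and $c_0>0$ be such that
\begin{equation}
|W|\geq c_0\qquad\text{in }\{d\leq1\}\times[0,\tau].
\label{hp:core}
\end{equation}
Then the following bounds hold for $t\in[0,\tau]$, with constants that depend only on $K_0$, $c_0$ and the order of differentiation.
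\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item In $\{d\leq1\}$, the functions $B$, $1/B$ and their $y$-derivatives are bounded. In $\Omega$, the functions $v$, $v_t$ and their $y$-derivatives are bounded.

\item For $\Gamma\in\{G,G'\}$ one has
\[
|\Gamma*((1-\chi)v)|+|\partial_t\,\Gamma*((1-\chi)v)|\leq Ce^{-d}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|v|\leq K_0$, all $y$-derivatives of $V$, and hence of $B$, are bounded. By (\ref{hp:core}), $B\geq c_0^2/4$ in $\{d\leq1\}$. On each component of $\{0<d<1\}$ we can therefore view (\ref{eq:v}) as a linear uniformly parabolic equation, with coefficients smooth in $y$ and with a constant initial datum. The interior energy estimates for $v,v_y,v_{yy},\dots$, with nested cutoffs in $y$, bound all $y$-derivatives of $v$ in $\Omega$. They use no time derivative of the coefficients. The equation then gives the bounds for $v_t$.

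For statement~(2), fix $y$ and set $\phi(y'):=\Gamma(y-y')(1-\chi(y'))$. Then
\[
\frac{d}{dt}\int\phi\,v\,dy'=\int\left[\left(\frac{\phi'}{B}\right)_{y'}-\kappa a\phi\right]v\,dy'.
\]
On the support of $\phi$ we have $d(y')\leq1$, and hence $|y-y'|\geq d(y)-1$. Both estimates now follow from statement~(1) and the decay of the Gaussian.
\end{proof}

\subsection{Three inequalities}

For a function $\varphi$ on a time interval $J$ of length $\delta$, with values in a normed space, we set
\[
|\varphi|_J:=\sup_J\|\varphi\|+\delta^{5/8}[\varphi]_{5/8}.
\]
This norm is submultiplicative. We also note that $\delta^{5/8}[\varphi]_{5/8}\leq\delta^{3/4}[\varphi]_{3/4}\leq\delta[\varphi]_1$.

\begin{lemma}[Young~\cite{Young}]\label{lemma:Young}
Let $\varphi$ and $P$ take values in a Hilbert space, with $P$ Lipschitz continuous. Then, with an absolute constant $C$,
\[
\left|\int_J\langle\varphi,P'\rangle\,dt\right|\leq C\,\delta^{3/4}\,[P]_{3/4}\,|\varphi|_J.
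\]
\end{lemma}

\begin{proof}
Let $\Sigma_j$ be the left Riemann--Stieltjes sum on the partition of $J$ into $2^j$ equal parts. These sums converge to the integral. We have $|\Sigma_0|\leq\delta^{3/4}[P]_{3/4}\sup\|\varphi\|$ and
\[
|\Sigma_{j+1}-\Sigma_j|\leq2^j(2^{-j}\delta)^{11/8}[\varphi]_{5/8}[P]_{3/4},
\]
and it is enough to sum over $j$.
\end{proof}

The next lemma provides our test functions. From now on $k\in C^\infty_c((0,1))$ is a fixed nonnegative function with integral~$1$.

\begin{lemma}[Test functions]\label{lemma:test}
Let $\LL$ be a nonnegative self-adjoint operator on a Hilbert space. Let $\|\phi\|=1$ and $h>0$, and let $\psi$ be the solution of
\begin{equation}
\psi'(s)+\LL\psi(s)=h^{-1}k'(s/h)\,\phi,\qquad\psi(0)=0.
\label{defn:psi}
\end{equation}
Then, with a constant that depends only on $k$,
\[
\|\LL^\theta\psi^{(j)}(s)\|\leq C\,h\,(h+s)^{-1-\theta-j}
\qquad\forall s\geq0,\quad\forall\theta\in[0,1],\quad\forall j\in\{0,1\}.
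\]
\end{lemma}

\begin{proof}
By the spectral theorem we can assume that $\LL$ is a number $\mu\geq0$ and that $\phi=1$. Then
\[
\psi^{(j)}(s)=\int_0^sh^{-1-j}k^{(1+j)}(s'/h)\,e^{-(s-s')\mu}\,ds',
\]
so that $|\psi^{(j)}(s)|\leq Ch^{-j}\min\{1,(h\mu)^{-1}\}$. This settles the case $s\leq2h$. For $s\geq2h$ we integrate by parts $1+j$ times and obtain $|\psi^{(j)}(s)|\leq h\mu^{1+j}e^{-s\mu/2}$, which gives the conclusion.
\end{proof}

\begin{lemma}[Weighted interpolation]\label{lemma:interp}
Let $I$ be a bounded open interval, let $d$ be the distance from its boundary, and let $0<b\leq K_1d^{-6}$ in $I$. Then every $\psi\in H^1(I)$ with zero mean satisfies
\[
\|\psi\|_{L^1(I)}\leq C\,\|\psi\|_{L^2(I)}^{3/4}\,\|b^{-1/2}\psi'\|_{L^2(I)}^{1/4},
\]
where $C$ depends on $K_1$ but not on $I$.
\end{lemma}

\begin{proof}
Let $c$ be the value of $\psi$ at the midpoint of $I$, and let $R>0$. Since $\psi$ has zero mean,
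\[
|c|\cdot|\{d>R\}|\leq\int_{\{d\leq R\}}|\psi|+\int_{\{d>R\}}|\psi-c|.
\]
By Fubini's theorem the last integral is at most $\int_{\{d>R\}}d\,|\psi'|$. Therefore
\[
\|\psi\|_1\leq2\int_{\{d\leq R\}}|\psi|+2\int_{\{d>R\}}d\,|\psi'|
\leq CR^{1/2}\|\psi\|_2+CR^{-3/2}\|b^{-1/2}\psi'\|_2,
\]
and we optimize with respect to $R$.
\end{proof}

\section{Striped images -- Proof of Theorems~\ref{thm:color} and~\ref{thm:gray}}\label{sec:stripes}

We treat the color and the gray case together. We fix $H\in(0,1]$ and consider (\ref{eq:r}) with $r_0=H\one_E$, so that $0\leq v\leq1$. We define
\[
\alpha(s):=\frac{1}{1+p^2+\kappa s^2},
\qquad\qquad
\rho'=-\kappa\,\alpha(\rho)\,\rho,\quad\rho(0)=H.
\]

We call a pair $(E,\sigma)$ \emph{regular} if $E$ is a finite union of arcs, (\ref{hp:J}) holds, and
\begin{equation}
D(y)\leq\sigma^{-1/12}\qquad\forall y\in\R.
\label{hp:short}
\end{equation}
The components of $\R\setminus\JJ$ are called \emph{stripes}. Up to periodicity there are finitely many of them. In this section the constants $C$ depend only on $H$.

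We will use the following localized form of (\ref{eq:v}). If $I$ is a stripe and $c(t)\in[0,1]$ is a $C^1$ function of time only, then $f:=\chi(v-c)$ vanishes near $\partial I$, and in $I$ it solves
\begin{equation}
f_t=\left(\frac{f_y}{B}\right)_y+F_c,
\qquad
F_c:=-\chi(\kappa av+c')-\frac{2\chi'v_y}{B}-\left(\frac{\chi'}{B}\right)_y(v-c).
\label{eq:loc}
\end{equation}
The last two terms of $F_c$ are supported in $\Omega$. By Lemma~\ref{lemma:vert} they are bounded as long as (\ref{hp:core}) holds.

\subsection{Edges persist and no new edges appear}

\begin{prop}[Uniform estimates]\label{prop:key}
There exists $T\in(0,1]$, depending only on $H$, such that for every regular pair and every $t\in[0,T]$
\begin{equation}
|W|\geq\frac{H}{10}\quad\text{where }d\leq1,
\qquad\qquad
|W|\leq C\sigma^{4/3}\quad\text{where }d\geq2|\log\sigma|.
\label{th:key}
\end{equation}
\end{prop}

\begin{proof}
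The function $W(\cdot,0)$ is a sum of Gaussians centered at the points of $\JJ$, with coefficients $\pm H$. Hence $|W(\cdot,0)|\leq Ce^{-d}$ everywhere, and in $\{d\leq1\}$
\[
|W(\cdot,0)|\geq H\Bigl(G(1)-2\sum_{j\geq0}G(9+10j)\Bigr)\geq\frac H5.
\]

We set $c_0:=H/10$ and $e:=\chi(v-v_0)$. On each stripe, a tilde denotes a function minus its mean value over that stripe. For $\tau\in(0,1]$ we define
\[
X(\tau):=\max_I\ \sup_{0\leq t'<t\leq\tau}\frac{\|\te(t)-\te(t')\|_{L^2(I)}}{(t-t')^{3/4}},
\qquad
\eta(\tau):=X(\tau)+\tau^{1/4}.
\]
For fixed $\sigma$ the function $e$ is Lipschitz continuous in time. Hence $\eta$ is continuous and tends to $0$ as $\tau\to0^+$.

In the next three steps we assume that
\begin{equation}
\text{(\ref{hp:core}) holds on }[0,\tau]\qquad\text{and}\qquad\eta:=\eta(\tau)\leq\eta_0,
\label{hp:boot}
\end{equation}
where $\eta_0\in(0,1]$ depends only on $H$ and is chosen in Step~2. By (\ref{eq:loc}),
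\[
e_t=(e_y/B)_y+F,\qquad|F|\leq C,\qquad e(\cdot,0)=0.
\]
We introduce the time integral of the flux,
\[
P(y,t):=\int_0^t\frac{e_y(y,s)}{B(y,s)}\,ds,
\qquad\text{so that}\qquad
e_y=B\,P_t.
\]
We extend $e$, $P$, $V$, $W$, $S$, $B$ to negative times by their values at $t=0$. This preserves the last identity and all H\"older seminorms.

\heading{Step 1. Pointwise H\"older bounds}

We claim that, for every $y$,
\begin{equation}
[G'*e(y,\cdot)]_{3/4}+[W(y,\cdot)]_{3/4}+[S(y,\cdot)]_{3/4}\leq C\eta,
\qquad
[P(y,\cdot)]_{3/4}\leq C\eta\,D(y).
\label{est:holder}
\end{equation}

The time derivative of the mean of $e$ over a stripe is the mean of $F$, which is bounded. A unit interval meets at most two stripes. Hence the $L^1$ norm of $e(t)-e(t')$ on any unit interval is at most $C\eta|t-t'|^{3/4}$. This gives the bound $C\eta$ for the seminorms of $G*e$ and $G'*e$. The bounds for $V$, $W$, and hence for $S$, follow from Lemma~\ref{lemma:vert} and the decomposition
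\[
v=v_0+(1-\chi)(v-v_0)+e.
\]
The same decomposition shows that, for some constant $C_1$,
\begin{equation}
|W-G'*e|\leq C_1e^{-d}.
\label{est:W-e}
\end{equation}

On a stripe we have $P_y=e-\int_0^tF$. Since $P$ vanishes at both endpoints, the right-hand side has zero mean, so it equals $\te-\int_0^t\widetilde F$. Integrating from the nearest endpoint we find
\[
[P(y,\cdot)]_{3/4}\leq d(y)^{1/2}X(\tau)+Cd(y)\tau^{1/4}.
\]
This completes the proof of (\ref{est:holder}).

\heading{Step 2. Decay of $W$}

Let $\Theta:=2C_1e^{-d}+\sigma$. We claim that, if $\eta_0$ is small enough, then on $[0,\tau]$
\begin{equation}
|W|\leq\Theta
\qquad\text{and}\qquad
|G'*e|\leq C\eta\,D\,\Theta^{3/2}.
\label{est:envelope}
\end{equation}

At time $0$ we have $|W|\leq\Theta/2$. Assume that $|W|\leq\Theta$ up to some time $t\leq\tau$. Up to that time $|S|\leq2\Theta$, and therefore
\[
B\leq5\Theta^2,\qquad[B(y',\cdot)]_{3/4}\leq C\Theta(y').
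\]
We fix $y$ and set $h:=\Theta(y)^2$ and $J:=[t-h,t]$. We observe that
\[
\Theta(y')\leq e^{|y-y'|}\Theta(y),\qquad D(y')\leq e^{|y-y'|}D(y),\qquad h^{3/4}\leq C\Theta(y).
\]
Hence $|B(y',\cdot)|_J\leq Ce^{2|y-y'|}h$, and Lemma~\ref{lemma:Young} and (\ref{est:holder}) give
\[
\left|\frac1h\int_Je_y(y',s)\,ds\right|
=\left|\frac1h\int_JB\,P_t\,ds\right|
\leq C\eta\,e^{3|y-y'|}D(y)\,h^{3/4}.
\]
We multiply by $G(y-y')$ and integrate in $y'$. It follows that the average of $G'*e(y,\cdot)$ over $J$ has modulus at most $C\eta D(y)h^{3/4}$. By (\ref{est:holder}), the value at time $t$ differs from this average by at most $C\eta h^{3/4}$. This proves the second inequality in (\ref{est:envelope}) at time $t$.

By (\ref{hp:short}) we have $D\,\Theta^{1/2}\leq C$. We can thus fix $\eta_0$ so that the second inequality implies $|G'*e|\leq\Theta/4$. Then (\ref{est:W-e}) gives $|W|\leq3\Theta/4$ at time $t$. Since $W$ is continuous, and periodic in $y$, the claim follows by continuation in $t$.

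We record two consequences. By (\ref{hp:short}) we have $\Theta\leq CD^{-12}$. Since $[S]_{5/8}\leq[S]_{3/4}^{5/6}(2\sup|S|)^{1/6}$, we deduce that
\begin{equation}
B\leq CD^{-24},\qquad[S(y,\cdot)]_{5/8}\leq CD(y)^{-2}.
\label{est:S}
\end{equation}

\heading{Step 3. Improvement of the H\"older bound}

We claim that
\begin{equation}
\eta(\tau)\leq C\tau^{1/8}.
\label{est:improved}
\end{equation}

We fix a stripe $I$ and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(I)$. For $h\in(0,\tau]$ we set
\[
\te_h(t):=\int_\R h^{-1}k\bigl((t-s)/h\bigr)\,\te(s)\,ds.
\]
It is enough to prove that
\begin{equation}
\|\te_h'(t_0)\|\leq Ch^{-1/8}\qquad\forall t_0\in[0,\tau].
\label{est:moll}
\end{equation}
Indeed, $\|\te-\te_h\|\leq X(\tau)h^{3/4}$. For $0\leq t'<t\leq\tau$ we choose $h=(t-t')/16$, and obtain
\[
\|\te(t)-\te(t')\|\leq2X(\tau)h^{3/4}+C(t-t')h^{-1/8}
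\leq\left(\frac{X(\tau)}4+C\tau^{1/8}\right)(t-t')^{3/4}.
\]
As $X(\tau)$ is finite, (\ref{est:improved}) follows.

To prove (\ref{est:moll}), we set $B_0:=B(\cdot,t_0)$ and $S_0:=S(\cdot,t_0)$. Let $\LL\psi:=-(\psi_y/B_0)_y$ on $I$, with Neumann conditions. We take $\phi\in L^2(I)$ with zero mean and $\|\phi\|=1$, and define $\psi$ by (\ref{defn:psi}). Then $\psi(s)$ has zero mean for all $s$. The function $\Psi:=\psi_y/B_0$ vanishes on $\partial I$ and satisfies $\Psi_y=-\LL\psi$. Therefore
\begin{equation}
\|S_0\Psi\|\leq\|B_0^{1/2}\Psi\|=\|\LL^{1/2}\psi\|,
\qquad
|\Psi|\leq d^{1/2}\|\LL\psi\|,
\qquad
\|D^{-2}\Psi\|\leq C\|\LL\psi\|,
\label{est:Psi}
\end{equation}
and the same holds for the time derivatives.

In the rest of this step $\psi$ and $\Psi$ are evaluated at $s=t_0-t$. Integrating by parts,
\[
\langle(e_y/B)_y,\psi\rangle=-\langle B_0\Psi,P_t\rangle,
\qquad
\langle e,\LL\psi\rangle=\langle B\Psi,P_t\rangle.
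\]
The function $t\mapsto\langle e(t),\psi(t_0-t)\rangle$ vanishes for $t=0$ and for $t=t_0$. Integrating its derivative we find
\begin{equation}
h\,\langle\te_h'(t_0),\phi\rangle
=\int_0^{t_0}\langle F,\psi\rangle\,dt
+\int_0^{t_0}\langle(B-B_0)\Psi,P_t\rangle\,dt.
\label{eq:duality}
\end{equation}

By (\ref{est:S}) we can apply Lemma~\ref{lemma:interp} with $b=B_0$. Together with Lemma~\ref{lemma:test}, it gives $\|\psi(s)\|_{L^1(I)}\leq Ch(h+s)^{-9/8}$. Since $F$ is bounded, the first integral in (\ref{eq:duality}) has modulus at most $Ch^{7/8}$.

In the second integral we set $U:=D^2(S-S_0)$, and we write the integrand as
\[
\langle\varphi,(D^{-2}P)_t\rangle,
\qquad
\varphi:=D^2(B-B_0)\Psi=2U\cdot(S_0\Psi)+|U|^2D^{-2}\Psi.
\]
By (\ref{est:holder}), the $L^2(I)$-valued function $D^{-2}P$ has seminorm $[D^{-2}P]_{3/4}\leq C\|D^{-1}\|\leq C$. We cover $[0,t_0]$ by the intervals
\[
J_j:=\{t:\ \delta_j\leq h+t_0-t\leq2\delta_j\},\qquad\delta_j:=2^jh\leq2,\quad j\geq0.
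\]
Negative times do not contribute, because $P_t=0$ there. We measure $U$ in $L^\infty(I)$ and the other functions in $L^2(I)$. From (\ref{est:S}), (\ref{est:Psi}) and Lemma~\ref{lemma:test} we obtain
\[
|U|_{J_j}\leq C\delta_j^{5/8},
\qquad
|S_0\Psi|_{J_j}\leq Ch\,\delta_j^{-3/2},
\qquad
|D^{-2}\Psi|_{J_j}\leq Ch\,\delta_j^{-2}.
\]
Consequently
\[
|\varphi|_{J_j}\leq Ch\bigl(\delta_j^{-7/8}+\delta_j^{-3/4}\bigr)\leq Ch\,\delta_j^{-7/8}.
\]
By Lemma~\ref{lemma:Young}, the integral over $J_j$ has modulus at most $Ch\,\delta_j^{-1/8}$. The sum over $j$ is at most $Ch^{7/8}$. Since $\te_h'(t_0)$ has zero mean, this proves (\ref{est:moll}).

\heading{Step 4. Conclusion}

Condition (\ref{hp:boot}) holds for small $\tau$. Whenever it holds, (\ref{est:improved}) and (\ref{est:holder}) give $\eta(\tau)\leq C\tau^{1/8}$ and $|W-W(\cdot,0)|\leq C\tau^{3/4}$ on $[0,\tau]$. We choose $T$ so that $CT^{1/8}<\eta_0$ and $CT^{3/4}<c_0$. For $\tau\leq T$ both inequalities in (\ref{hp:boot}) are then strict, so by continuity (\ref{hp:boot}) holds with $\tau=T$. This gives the first estimate in (\ref{th:key}).

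Where $d\geq2|\log\sigma|$ we have $\Theta\leq C\sigma$. There (\ref{est:W-e}), (\ref{est:envelope}) and (\ref{hp:short}) yield $|W|\leq C\sigma^2+C\sigma^{3/2-1/12}\leq C\sigma^{4/3}$.
\end{proof}

\subsection{Narrow stripes freeze and wide stripes evolve}

From now on $T$ is the time given by Proposition~\ref{prop:key}. For a stripe $I$ we set $\rho_I:=\rho$ if $v_0=H$ in $I$, and $\rho_I:=0$ otherwise. In both cases $\rho_I'=-\kappa\alpha(\rho_I)\rho_I$.

\begin{lemma}[The two regimes]\label{lemma:regimes}
For every $\Lambda>0$ there is a function $\omega_\Lambda$, with $\omega_\Lambda(\sigma)\to0$ as $\sigma\to0^+$, such that the following holds for every regular pair, every stripe $I$ and every $t\in[0,T]$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item If $|I|\leq2\Lambda$, then $\|a\|_{L^1(I)}\leq\omega_\Lambda(\sigma)$ and $\|v-v_0\|_{L^1(I)}\leq C+\omega_\Lambda(\sigma)$.
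\item In any case, $\|v-\rho_I\|_{L^1(I)}+\|a-\alpha(\rho_I)\|_{L^1(I)}\leq C|\log\sigma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c(0)=v_0$ in $I$, we multiply (\ref{eq:loc}) by an increasing approximation of the sign of $f$, and obtain $\|f(t)\|_{L^1(I)}\leq\int_0^t\|F_c\|_{L^1(I)}\,ds$. As a consequence
\begin{equation}
\|v(t)-c(t)\|_{L^1(I)}\leq C+\int_0^t\|\kappa av+c'\|_{L^1(I)}\,ds.
\label{est:L1}
\end{equation}

\emph{Statement (1).} Let $\mathcal{F}$ be the set of functions $w=G'*g$ with $0\leq g\leq1$ and $|w(0)|\geq H/10$. By weak$^*$ compactness in $L^\infty(\R)$, the set $\mathcal F$ is compact in $C^0([-\Lambda,\Lambda])$. Each $w\in\mathcal{F}$ is real analytic and not identically zero, so it has finitely many zeros in $[-\Lambda,\Lambda]$. Hence the integral in
\[
\omega_\Lambda(\sigma):=2\sup_{w\in\mathcal{F}}\int_{-\Lambda}^\Lambda\frac{\sigma^2}{\sigma^2+w^2/4}\,dy
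\]
decreases to zero as $\sigma\to0^+$ for each $w$. It is continuous with respect to $w$, so $\omega_\Lambda(\sigma)\to0$ by Dini's theorem.

By (\ref{th:key}), $W(y_0+\cdot,t)\in\mathcal{F}$ for both endpoints $y_0$ of $I$. This gives the bound on $a$. The bound on $v-v_0$ follows from (\ref{est:L1}) with $c$ constant.

\emph{Statement (2).} Where $d\geq2|\log\sigma|$, estimate (\ref{th:key}) gives
\[
|a-\alpha(\rho_I)|\leq\left|\frac1a-\frac1{\alpha(\rho_I)}\right|
\leq\frac{W^2}{\sigma^2}+\kappa|\lambda^2V^2-\rho_I^2|
\leq C\sigma^{2/3}+2|V-\rho_I|.
\]
The rest of $I$ has measure at most $4|\log\sigma|$, and $|I|\leq2\sigma^{-1/12}$. Moreover $\|V-\rho_I\|_{L^1(I)}\leq\|v-\rho_I\|_{L^1(I)}+C$, because $G$ has a finite first moment. Therefore
\[
\|a-\alpha(\rho_I)\|_{L^1(I)}\leq C|\log\sigma|+2\|v-\rho_I\|_{L^1(I)}.
\]
Since $|\kappa av+\rho_I'|\leq|v-\rho_I|+|a-\alpha(\rho_I)|$, the conclusion follows from (\ref{est:L1}) with $c=\rho_I$ and Gronwall's lemma.
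\end{proof}

\subsection{The category argument}

Let $Y:=C^0([0,T];L^1(\T))^2$. For $E\in\MM$, let $\Phi_\sigma(E)\in Y$ be the pair $(r,a)$ given by (\ref{eq:r}) with $r_0=H\one_E$. By Theorem~\ref{thm:wp}, $\Phi_\sigma$ is continuous for each $\sigma$. For $E,Z\in\MM$ we set
\[
R_{E,Z}:=\one_E\cdot\bigl(H\one_Z+\rho(t)\one_{\T\setminus Z}\bigr),
\qquad
\Phi(E,Z):=\bigl(R_{E,Z},\ \alpha(R_{E,Z})\one_{\T\setminus Z}\bigr).
\]
The map $\Phi:\MM\times\MM\to Y$ is continuous.

\begin{lemma}[Density]\label{lemma:dense}
Let $Z$ be a finite union of arcs, and let $m\geq2$. Then the set
\[
\mathcal{O}(Z,m):=\bigl\{E\in\MM:\ \|\Phi_\sigma(E)-\Phi(E,Z)\|_Y<1/m\ \text{ for some }\sigma\in(0,1/m)\bigr\}
\]
is open and dense in $\MM$.
\end{lemma}

\begin{proof}
The set is open by continuity. For density it is enough to approximate a finite union of arcs $E_0$. We fix $\Lambda\geq30$ and a finite partition of $\T$ into arcs on which both $\one_{E_0}$ and $\one_Z$ are constant.

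For small $\sigma$ we divide each arc of the partition into equal cells with length between $\ell\sigma$ and $2\ell\sigma$. Here $\ell:=\Lambda$ for the arcs inside $Z$, and $\ell:=|\log\sigma|^2\geq\Lambda$ for the others. In the middle of each cell we take an interval of length $10\sigma$, and on it we exchange $E_0$ with its complement. Let $E_\sigma$ be the resulting set. Then
\[
|E_\sigma\triangle E_0|\leq20\pi/\Lambda.
\]
In the variable $y$, all stripes have length between $10$ and $2|\log\sigma|^2$. Thus $(E_\sigma,\sigma)$ is regular for small $\sigma$.

We now estimate $\|\Phi_\sigma(E_\sigma)-\Phi(E_\sigma,Z)\|_Y$, recalling that $dx=\sigma\,dy$. In a period there are three kinds of stripes.
\begin{itemize}
\item The stripes contained in an arc inside $Z$ have length at most $2\Lambda$, and their number is at most $C/(\Lambda\sigma)$. By statement~(1) of Lemma~\ref{lemma:regimes} they contribute at most $C(1+\omega_\Lambda(\sigma))/\Lambda$.

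\item The number of stripes contained in the other arcs is at most $C/(\sigma|\log\sigma|^2)$. By statement~(2) they contribute at most $C/|\log\sigma|$.

\item Each remaining stripe contains an endpoint of an arc of the partition. Their number is bounded independently of $\sigma$, and each contributes at most $C\sigma|\log\sigma|^2$.
\end{itemize}
It follows that
\[
\limsup_{\sigma\to0^+}\|\Phi_\sigma(E_\sigma)-\Phi(E_\sigma,Z)\|_Y\leq C/\Lambda.
\]
We choose first $\Lambda$ large and then $\sigma$ small. This gives an element of $\mathcal{O}(Z,m)$ as close to $E_0$ as we wish.
\end{proof}

\heading{Conclusion of the proofs}

Let $\mathcal{R}$ consist of the sets $E$ of positive measure that belong to $\mathcal{O}(Z,m)$ for all $m\geq2$ and all finite unions $Z$ of arcs with endpoints in $\pi\mathbb{Q}$. By Lemma~\ref{lemma:dense}, $\mathcal{R}$ is residual.

Let $E\in\mathcal{R}$. For each such $Z$, the pair $\Phi(E,Z)$ is a limit point of $\Phi_\sigma(E)$ as $\sigma\to0^+$. These sets $Z$ are dense in $\MM$, and the limit points form a closed subset of $Y$. Hence the same is true for every $Z\in\MM$. All functions involved are bounded, so convergence in $L^1$ implies convergence in $L^2$.

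In the gray case the first component of the flux is $p\,a$, and $\alpha\equiv1/(1+p^2)$. This proves Theorem~\ref{thm:gray}.

In the color case we have obtained statement~(1) of Theorem~\ref{thm:color}. Statement~(2) follows by comparing $Z=\emptyset$ with $Z=\T$, since $|E|>0$ and $\rho(t)<H$ for $t>0$.

For statement~(3), let $Z_m:=\{x:\sin(mx)>0\}$, and choose $\sigma_m<1/m$ with $\|\Phi_{\sigma_m}(E)-\Phi(E,Z_m)\|_Y<1/m$. The functions $R_{E,Z_m}$ converge weakly to $R_*:=\one_E(H+\rho)/2$. On the other hand $|R_{E,Z_m}-R_*|=\one_E(H-\rho)/2$ for every $m$. Hence no subsequence converges in $L^1(\T\times(0,T))$, and the same holds for $u_{\sigma_m}$.
\qed

\section{Signals -- Proof of Theorems~\ref{thm:compact} and~\ref{thm:signal}}\label{sec:signals}

\subsection{Compactness}

As for the semi-discrete scheme in~\cite{GG}, the source of compactness is the decay of the total variation. Let $a_\sigma\in(0,1]$ be the diffusivity of $u_\sigma$. Given a smooth $\phi:\T\to\R^n$, let $w_\sigma$ solve the \emph{linear} equation $w_t=(a_\sigma w_x)_x$ with datum $\phi$.

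Each component $q$ of $\partial_xw_\sigma$ solves $q_t=(a_\sigma q)_{xx}$. Since $q$ and $a_\sigma q$ have the same sign, Kato's inequality gives $|q|_t\leq(a_\sigma|q|)_{xx}$. Hence $w_\sigma(t)$ is bounded in $BV(\T)$, uniformly in $\sigma$ and $t$. The energy identity bounds $a_\sigma\partial_xw_\sigma$ in $L^2(\T\times(0,T))$, so the functions $w_\sigma$ are equicontinuous in time with values in $H^{-1}(\T)$. Since $BV(\T)$ embeds compactly in $L^2(\T)$, the family $\{w_\sigma\}$ is relatively compact in $C^0([0,T];L^2)$.

The function $u_\sigma$ solves the same linear equation, and so $\|u_\sigma(t)-w_\sigma(t)\|_2\leq\|u_0-\phi\|_2$. The right-hand side can be made arbitrarily small. Therefore $\{u_\sigma\}$ is totally bounded, which proves Theorem~\ref{thm:compact}.
\qed

\subsection{Convergence}

We use (\ref{defn:v}) and (\ref{eq:v}) with $\kappa=p=0$ and $\lambda=1$, so that
\[
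v_t=M_y,\qquad M:=\frac{v_y}{B},\qquad B=\sigma^2+W^2.
\]
Assumption (\ref{hp:J}) holds for small $\sigma$. Now (\ref{hp:short}) fails, and we only know that $D\leq C/\sigma$. In exchange, the term $\kappa av$ is absent, and we can estimate the time derivative directly. In this subsection $\|\cdot\|$ is the $L^2$ norm over a period in $y$. Constants depend only on $u_0$, and $t\leq1$.

\heading{The limit solution in the new variable}

We set $\ov(y,t):=\ou(\sigma y,t)$ and, outside $\JJ$,
\[
\oW:=\ov_y,\qquad\oB:=\sigma^2+\oW^2,\qquad\oM:=\oW/\oB,
\]
so that $\ov_t=\oM_y$. Since $\ou_x$ and $\ou_{xt}$ vanish on both sides of each jump point, $\oW$ and $\oW_t$ extend to Lipschitz functions of $y\in\R$ with constant $C\sigma^2$. By Theorem~\ref{thm:KK} there is $\theta\in(0,1)$ such that
\begin{equation}
|\oW|\leq\sigma,\qquad
|\oW|+|\oW_t|\leq C\sigma^2d,\qquad
|\oM|+|\oM_t|\leq Cd,\qquad
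0\leq2\oM\,\oW=\frac{2\ou_x^2}{1+\ou_x^2}\leq\theta.
\label{est:bar}
\end{equation}

\heading{The continuity argument}

We introduce the errors
\[
e:=\chi(v-\ov),\qquad z:=e_t,\qquad Q:=M-\oM,\qquad\Delta:=W-\oW.
\]

At $t=0$ we have $e=0$. Moreover, there is $c_0>0$ such that $|W(\cdot,0)|\geq2c_0$ in $\{d\leq1\}$ for small $\sigma$. In the original variable,
\[
z(\cdot,0)=\chi\,\partial_x\left[\frac{u_0'}{1+(\partial_xG_\sigma*u_0)^2}-\frac{u_0'}{1+(u_0')^2}\right].
\]
The support of the pointwise derivative $u_0'$ has positive distance from the jump points. On it, $\partial_xG_\sigma*u_0-u_0'$ and its derivative are $O(\sigma^2)$. Hence $\|z(0)\|\leq C\sigma^{3/2}\leq1/2$.

Let us assume that, for some $\tau\leq T$,
\begin{equation}
\text{(\ref{hp:core}) holds on }[0,\tau]\qquad\text{and}\qquad\|z(t)\|\leq1\quad\forall t\in[0,\tau].
\label{hp:boot2}
\end{equation}
From the decomposition $v=\chi\ov+(1-\chi)v+e$ and Lemma~\ref{lemma:vert} we obtain
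\begin{equation}
|\Delta-G*e_y|+|\Delta_t-G*z_y|\leq C(e^{-d}+\sigma^2).
\label{est:Delta}
\end{equation}
In particular $|W_t|\leq C$, because $|G*z_y|\leq C\|z\|$. Again by Lemma~\ref{lemma:vert}, the functions $z$, $Q$ and $Q_t$ are bounded in $\Omega$. Since $Q_y=z$ where $d\geq3/4$, it follows that
\begin{equation}
|Q|\leq CD^{1/2}\leq C\sigma^{-1/2},\qquad|M|\leq CD\qquad\text{in }\{d\geq1/4\}.
\label{est:Q}
\end{equation}

We show below that, if $T$ and $\sigma$ are small enough, then (\ref{hp:boot2}) implies
\begin{equation}
\frac{d}{dt}\|z\|^2\leq C.
\label{est:energy}
\end{equation}
This is enough to conclude. After reducing $T$, estimate (\ref{est:energy}) and the bound on $W_t$ make both inequalities in (\ref{hp:boot2}) strict. By continuity, (\ref{hp:boot2}) then holds with $\tau=T$. Consequently $\|v-\ov\|\leq\|e\|+C\leq C$, which is the first estimate of Theorem~\ref{thm:signal} in the variable $y$. The difference of the two fluxes in the statement is $\sigma Q$, so the second estimate follows from (\ref{est:Q}).

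\heading{The slope stays subcritical away from the jumps}

We claim that there is $K$ such that, for small $T$ and $\sigma$,
\begin{equation}
|\Delta|\leq K(e^{-d}+\sigma^{3/2})\qquad\text{on }[0,\tau].
\label{est:K}
\end{equation}

Since $|G*e_y|\leq C\|e\|\leq Ct$, estimate (\ref{est:Delta}) gives
\begin{equation}
|\Delta|\leq C_2(t+e^{-d}+\sigma^{3/2}).
\label{est:near}
\end{equation}
Assume that (\ref{est:K}) holds at some time, with $K\geq1$. In $\{d\geq1/4\}$ we write
\[
v_y-\oW=BM-\oB\,\oM=BQ+2\oM\,\oW\Delta+\oM\Delta^2.
\]
We use (\ref{est:bar}), (\ref{est:Q}), and the inequalities $B\leq3\sigma^2+2\Delta^2$ and $\oM\,\oW e^{-d}\leq C\sigma^2$. They give
\[
|v_y-\oW|\leq(\theta K+C)\sigma^{3/2}+CK^2(De^{-2d}+\sigma^2).
\]
Now $e_y=\chi(v_y-\oW)+\chi'(v-\ov)$. Convolving with $G$ and using (\ref{est:Delta}), we find
\begin{equation}
|\Delta|\leq\bigl(\theta K+C_2+C_2K^2\sigma^{1/2}\bigr)\sigma^{3/2}
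+\bigl(C_2+C_2K^2De^{-d}\bigr)e^{-d}.
\label{est:far}
\end{equation}
We can take the same constant $C_2\geq1$, independent of $K$, in (\ref{est:near}) and (\ref{est:far}).

We set $K:=4C_2/(1-\theta)$, and choose $R$ so that $C_2K^2De^{-d}\leq K/4$ where $d\geq R$. We then require $C_2T\leq Ke^{-R}/2$ and $C_2K^2\sigma^{1/2}\leq(1-\theta)K/4$. With these choices (\ref{est:K}) holds strictly, by (\ref{est:near}) where $d\leq R$ and by (\ref{est:far}) where $d\geq R$. At $t=0$ it holds strictly by (\ref{est:near}). The claim follows by continuity.

\heading{Proof of (\ref{est:energy})}

Since $z_t=\chi Q_{yt}$, and $\chi'Q_tz$ is bounded and supported in $\Omega$,
\begin{equation}
\frac12\frac{d}{dt}\|z\|^2=-\int Q_t(\chi z)_y\,dy\leq-\int\chi Q_t\,z_y\,dy+C.
\label{est:dz}
\end{equation}
We differentiate the identities $v_y=BM$ and $\oW=\oB\,\oM$ in time. Setting $\gamma:=\Delta_t-G*z_y$, we obtain
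\begin{equation}
z_y=\chi BQ_t+q\,(G*z_y)+g,\qquad q:=2\chi MW,
\label{eq:zy}
\end{equation}
where
\[
g:=\chi'(v_t-\ov_t)+\chi\Bigl[(B-\oB)\oM_t+2MW\gamma+2QW\,\oW_t+2\oM\Delta\,\oW_t\Bigr].
\]
We have $\sqrt B\geq\max\{|W|,\sigma\}\geq|\oW|$, and so $|B-\oB|\leq2\sqrt B\,|\Delta|$. From (\ref{est:bar}), (\ref{est:Delta}), (\ref{est:Q}) and (\ref{est:K}) we deduce that
\begin{equation}
\frac{|g|}{\sqrt B}\leq C\bigl(De^{-d}+\sigma^{1/2}\bigr),
\qquad\text{and hence}\qquad
\left\|\frac{g}{\sqrt B}\right\|\leq C.
\label{est:g}
\end{equation}

Let $\xi:=z_y/\sqrt B$. We claim that, for small $\sigma$,
\begin{equation}
\left\|\frac{q}{\sqrt B}\,G*z_y\right\|\leq\frac{1+\theta}{2}\,\|\xi\|+C.
\label{est:nonlocal}
\end{equation}
We note that $|q|/\sqrt B\leq CD$ by (\ref{est:Q}). We fix a large number $R'$ and consider three regions.
\begin{itemize}
\item In $\{d\leq R'\}$ we use $\|G*z_y\|\leq C\|z\|$. The norm over this region is at most $C(1+R')$.

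\item In $\{R'\leq d\leq4|\log\sigma|\}$ we use the bound $\sqrt B\leq C(e^{-d}+\sigma)$, which follows from (\ref{est:K}). With $\widehat G(y):=e^{|y|}G(y)$, it gives
\[
|G*z_y|\leq C(e^{-d}+\sigma)\,\widehat G*|\xi|.
\]
The norm over this region is therefore at most $C\bigl((1+R')e^{-R'}+\sigma|\log\sigma|\bigr)\|\xi\|$.

\item In $\{d\geq4|\log\sigma|\}$ we have $q=2(\oM+Q)(\oW+\Delta)$, and hence $|q|\leq\theta+C\sigma^{1/2}$. Let $y$ be in this region. If $|y-y'|\leq2|\log\sigma|$, then (\ref{est:K}) and the Lipschitz bound for $\oW$ give $|W(y)-W(y')|\leq C\sigma^{3/2}$. Thus $B(y')\leq(1+C\sigma^{1/2})B(y)$. For all other $y'$ we have $B(y')\leq C\sigma^{-2}B(y)$, and the integral of $G(y-y')$ over these $y'$ is $o(\sigma)$. The norm over this region is therefore at most $(\theta+o(1))\|\xi\|$.
\end{itemize}
Choosing first $R'$ large and then $\sigma$ small, we obtain (\ref{est:nonlocal}).

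Finally, we solve (\ref{eq:zy}) for $\chi Q_t$ and substitute in (\ref{est:dz}). By (\ref{est:g}) and (\ref{est:nonlocal}),
\[
\frac12\frac{d}{dt}\|z\|^2\leq-\frac{1-\theta}{2}\,\|\xi\|^2+C\|\xi\|+C\leq C.
\]
This proves (\ref{est:energy}), and with it Theorem~\ref{thm:signal}.
\qed

\begin{thebibliography}{99}

\bibitem{AK}
\textsc{G.~Aubert}, \textsc{P.~Kornprobst}.
\emph{Mathematical problems in image processing}, second edition.
Applied Mathematical Sciences 147, Springer, New York, 2006.

\bibitem{BNPT}
\textsc{G.~Bellettini}, \textsc{M.~Novaga}, \textsc{M.~Paolini}, \textsc{C.~Tornese}.
Convergence of discrete schemes for the Perona--Malik equation.
\emph{J. Differential Equations} \textbf{245} (2008), 892--924.

\bibitem{CFP}
\textsc{M.~Caselli}, \textsc{M.~Freguglia}, \textsc{N.~Picenni}.
On De Giorgi's conjecture about the fourth order regularization of the Perona--Malik equation.
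ArXiv:2612.04136, 2026.

\bibitem{CLMC}
\textsc{F.~Catt\'e}, \textsc{P.-L.~Lions}, \textsc{J.-M.~Morel}, \textsc{T.~Coll}.
Image selective smoothing and edge detection by nonlinear diffusion.
\emph{SIAM J. Numer. Anal.} \textbf{29} (1992), 182--193.

\bibitem{DG}
\textsc{E.~De~Giorgi}.
Conjectures concerning some evolution problems.
\emph{Duke Math. J.} \textbf{81} (1996), 255--268.

\bibitem{GKKJ}
\textsc{G.~Gerig}, \textsc{O.~K\"ubler}, \textsc{R.~Kikinis}, \textsc{F.~A.~Jolesz}.
Nonlinear anisotropic filtering of MRI data.
\emph{IEEE Trans. Med. Imaging} \textbf{11} (1992), 221--232.

\bibitem{GG}
\textsc{M.~Ghisi}, \textsc{M.~Gobbino}.
Gradient estimates for the Perona--Malik equation.
\emph{Math. Ann.} \textbf{337} (2007), 557--590.

\bibitem{GP}
\textsc{M.~Gobbino}, \textsc{N.~Picenni}.
Multi-scale analysis of minimizers for a second order regularization of the Perona--Malik functional.
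ArXiv preprint, 2023.

\bibitem{Guidotti}
\textsc{P.~Guidotti}.
Anisotropic diffusions of image processing from Perona--Malik on.
\emph{Adv. Stud. Pure Math.} \textbf{67} (2015), 131--156.

\bibitem{KK}
\textsc{B.~Kawohl}, \textsc{N.~Kutev}.
Maximum and comparison principle for one-dimensional anisotropic diffusion.
\emph{Math. Ann.} \textbf{311} (1998), 107--123.

\bibitem{Kich}
\textsc{S.~Kichenassamy}.
The Perona--Malik paradox.
\emph{SIAM J. Appl. Math.} \textbf{57} (1997), 1328--1342.

\bibitem{OS}
\textsc{E.~M.~Ouhabaz}, \textsc{C.~Spina}.
Maximal regularity for non-autonomous Schr\"odinger type equations.
\emph{J. Differential Equations} \textbf{248} (2010), 1668--1683.

\bibitem{PM}
\textsc{P.~Perona}, \textsc{J.~Malik}.
Scale-space and edge detection using anisotropic diffusion.
\emph{IEEE Trans. Pattern Anal. Mach. Intell.} \textbf{12} (1990), 629--639.

\bibitem{Weickert}
\textsc{J.~Weickert}.
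\emph{Anisotropic diffusion in image processing}.
Teubner, Stuttgart, 1998.

\bibitem{WB}
\textsc{J.~Weickert}, \textsc{T.~Brox}.
Diffusion and regularization of vector- and matrix-valued images.
\emph{Contemp. Math.} \textbf{313} (2002), 251--268.

\bibitem{Young}
\textsc{L.~C.~Young}.
An inequality of the H\"older type, connected with Stieltjes integration.
\emph{Acta Math.} \textbf{67} (1936), 251--282.

\end{thebibliography}

\end{document}
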